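\documentclass{amsart}
\usepackage{amscd,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Hyp{{\mathbb H}}
\def\B{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\U{{\mathcal U}}
\def\Htilde{\widetilde{H}}
\def\dot{{\bullet}}
\newcommand\St{\operatorname{St}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Free Quotients of Surface Groups and the Boundary of Torelli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge 2$. Its mapping class
group $\Gamma_g$ is an extension
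$$
1 \to T_g \to \Gamma_g \to Sp_g(\Z) \to 1
$$
of the symplectic group of rank $g$ by the Torelli group. Hain
\cite{hain:torelli} measured the difference between $\Gamma_g$ and
$Sp_g(\Z)$ by a Lie algebra, and found a presentation of it. In this paper
we compare the two groups at infinity.

The structure at infinity of $Sp_g(\Z)$ is described by the Tits building
$\B_g$, the poset of non-zero isotropic subspaces of $H^1(S,\Q)$. It is
homotopy equivalent to a wedge of $(g-1)$-spheres. Its top homology is the
Steinberg module $\St_g$. The corresponding object for $\Gamma_g$ is usually
taken to be the curve complex, whose homology lies in the quite different
degree $2g-2$. We study a smaller object which lies much closer to $\B_g$.

A {\it free quotient} of $S$ is a surjection $\rho:\pi_1(S)\to F$ onto a
non-trivial free group, two being identified when they have the same kernel.
Write $\rho\le\rho'$ when $\rho$ factors through $\rho'$, and denote the
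resulting poset by $\F(S)$ or $\F_g$. Since $H^2(F,\Q)=0$, there is a
$\Gamma_g$ equivariant map of posets
\begin{equation}\label{abelianize}
\F_g \to \B_g, \qquad \rho \mapsto \rho^\ast H^1(F,\Q).
\end{equation}

\begin{theorem}\label{building}
The poset $\F_g$ is homotopy equivalent to a wedge of $(g-1)$-spheres. For
each finite subset $P$ of $S$, the full subcomplex of the curve complex of
$S-P$ spanned by the non-separating curves is naturally homotopy equivalent
to $\F_g$.
\end{theorem}

Set $D_g = D(S) = \Htilde_{g-1}(\F_g,\Z)$. We regard this as the Steinberg
module of the surface group. A system of curves $a_1,b_1,\dots,a_g,b_g$ in
which $a_i$ meets $b_i$ transversally in one point, and in which there are
no other intersections, spans a $(g-1)$-sphere in the curve complex. We call
this sphere an {\it apartment}. It determines a class in $D_g$.

The modules $D_h$ of different genera fit together into a resolution. If
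$\tau$ is a set of $j$ disjoint, non-isotopic, essential separating curves,
let $S_0,\dots,S_j$ be the closed surfaces obtained by cutting along $\tau$
and attaching disks. Set
$$
K_j = \bigoplus_{|\tau|=j}\Lambda^j(\Z^\tau)\otimes
D(S_0)\otimes\dots\otimes D(S_j),
$$
where $D(S_i)=\Z$ when $S_i$ is a sphere. In particular, $K_0=D_g$.

\begin{theorem}\label{koszul}
The $K_j$ form a complex of $\Gamma_g$ modules whose only homology is in
degree $g-1$, where it is the reduced homology of the curve complex. In
particular, the sequence
$$
K_{g-1}\to K_{g-2}\to\dots\to K_1\to D_g\to 0
$$
is exact. The module $D_g$ is generated by the classes of apartments.
\end{theorem}

This is an analogue for surfaces of the Koszul property of Steinberg modules.
For general linear groups over a field, that property is due to Miller,
Nagpal and Patzt \cite{mnp}. Its relation to Rognes' connectivity conjecture
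is explained in \cite{mpw}.

Our main result is that the Torelli group accounts for the whole of the
difference between the two Steinberg modules.

\begin{theorem}\label{main}
For all $g\ge 2$, the map (\ref{abelianize}) induces an isomorphism of
$Sp_g(\Z)$ modules
$$
H_0(T_g,D_g)\cong \St_g.
$$
\end{theorem}

We give two applications. The first, (\ref{boundary}), computes the homology
of the non-separating part of the boundary of Torelli space in terms of that
of $T_g$, up to and including the first degree in which the two differ. The
second concerns the moduli space $\M_g^c[l]$ of stable curves of compact type
with a level $l$ structure, where $l\ge 3$. This is a smooth variety of
dimension $3g-3$. It maps properly onto the closure of the locus of jacobians
in the quotient of the Siegel upper half space by the level $l$ subgroup
$Sp_g(\Z)[l]$.

\begin{theorem}\label{compact_type}
Suppose that $g\ge 2$ and $l\ge 3$. If $V$ is a finite dimensional
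representation of $Sp_g(\Z)[l]$ over $\Q$, then $H^k(\M_g^c[l],V)$ vanishes
when $k>5g-6$, and there is a natural isomorphism
$$
H^{5g-6}(\M_g^c[l],V)\cong H^{g^2}(Sp_g(\Z)[l],V).
$$
\end{theorem}

The cohomological dimension of $Sp_g(\Z)[l]$ is $g^2$. So the moduli of
curves of compact type and the moduli of principally polarized abelian
varieties have the same top cohomology, at each such level and with all such
coefficients. The degrees in which it occurs agree only when $g=2,3$, the
cases in which jacobians are dense.

Here is the closest earlier work. Harer \cite{harer:stab} proved that the
complex of multicurves with connected complement is a wedge of
$(g-1)$-spheres. That complex is a proper subcomplex of the one in
(\ref{building}), and we use it to prove connectivity. The contractibility
result behind (\ref{building}) interpolates between two known ones. For free
quotients of rank one it is a form of the contractibility of the complex of
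cycles \cite{bbm,hatcher}, and in rank $g$ it is a form of the
contractibility of the disk complex of a handlebody \cite{mccullough}. The
view of handlebody groups as parabolic subgroups of $\Gamma_g$ is developed
in \cite{hain:rel}. For free groups, an analogue of the Tits building was
given by Hatcher and Vogtmann \cite{hv:factors}. The bound $5g-6$ in
(\ref{compact_type}) should be credited to Mondello \cite{mondello}; our
contribution is the identification of the top group. Fullarton and Putman
\cite{fullarton-putman} used Steinberg modules to bound the top cohomology of
$\M_g[l]$ from below. The proof of (\ref{main}) depends on the presentation
of $\St_g$ due to Br\"uck, Patzt and Sroka \cite{bps}.

These results fall short of the problem which motivated them, namely to
decide exactly which of the groups $H_k(T_g,\Z)$ are finitely generated.
Gaifullin has proved that they are when $k\le g-2$ \cite{gaifullin:stable}
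and when $(g,k)=(3,2)$ \cite{gaifullin:three}. They are not when
$2g-3\le k\le 3g-5$ \cite{bbm,gaifullin:infinite}. We do not settle any of
the intermediate degrees, and the theorems above are more modest than such a
result would be.

\section{Review of Curve Complexes}
\label{review}

From now on $\Sigma = S-P$, where $S$ is a closed connected oriented surface
of genus $g\ge 0$ and $P$ is a finite set such that $\chi(\Sigma)<0$. A
{\it curve} is an isotopy class of simple closed curves in $\Sigma$ that
bound neither a disk nor a once punctured disk. A {\it multicurve} is a set
of curves that have disjoint representatives. The non-empty multicurves are
the simplices of the curve complex $\cC(\Sigma)$. We identify a simplicial
complex with its poset of simplices.

Each component of the complement of a multicurve is again a surface of this
kind. The genus of such a component means the genus of the closed surface
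obtained by filling in its punctures.

There are subcomplexes
$$
\cC^0(\Sigma)\subseteq \N(\Sigma)\subseteq \cC(\Sigma).
$$
A multicurve lies in $\N(\Sigma)$ when each of its curves is non-separating.
It lies in $\cC^0(\Sigma)$ when its complement is connected. Both
subcomplexes are empty when $g=0$. The empty set is regarded as a sphere of
dimension $-1$.

\begin{theorem}[Harer \cite{harer:stab,harer:vcd}]\label{harer}
The complex $\cC^0(\Sigma)$ is $(g-2)$-connected. If $g\ge 2$ and $P$ is
empty, then $\cC(S)$ is homotopy equivalent to a wedge of spheres of
dimension $2g-2$. \qed
\end{theorem}

We shall use two standard tools. The first is Quillen's fiber lemma
\cite{quillen}: a map of posets $q:A\to B$ is a homotopy equivalence if
$\{a : q(a)\ge b\}$ is contractible for each $b\in B$.

The second is the link argument \cite[\S 2]{hv:tethers}. Suppose that certain
simplices of a simplicial complex $X$ are called bad, and that the union of
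two bad faces of a simplex is bad. Let $Y$ be the subcomplex of simplices
with no bad face. For a bad simplex $\sigma$, let $G_\sigma$ be the complex
of those $\tau$ in the link of $\sigma$ such that each bad face of
$\sigma\cup\tau$ is contained in $\sigma$. If every $G_\sigma$ is
$(n-\dim\sigma-1)$-connected, then the pair $(X,Y)$ is $n$-connected.

\section{Multicurves that Carry a Free Quotient}
\label{carry}

Suppose that $\rho:\pi_1(S)\to F$ is a free quotient. We say that a
multicurve $\sigma$ of $\Sigma$ {\it carries} $\rho$ if $\rho$ is trivial on
the fundamental group of each component of $S-\sigma$. Denote the poset of
such multicurves by $\U(\Sigma,\rho)$. Its elements are non-empty, as $\rho$
is non-trivial. A multicurve that contains an element of $\U(\Sigma,\rho)$
is also an element.

\begin{proposition}\label{contractible}
The poset $\U(\Sigma,\rho)$ is contractible.
\end{proposition}

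The proof uses level sets of maps that induce $\rho$, as in
\cite{bbm,hatcher} when $F=\Z$. The point is that the space of such maps is
convex.

\begin{proof}
Set $\U=\U(\Sigma,\rho)$. Choose a complete orientable hyperbolic surface
$Y=F\backslash\Hyp^2$. Choose disjoint properly embedded strips
$\R\times[0,1]$ in $Y$, one for each element of a basis of $F$, that cut $Y$
into a disk. Let $\alpha_\theta$ be the union of the lines
$\R\times\{\theta\}$ of all the strips. The sets $\alpha_\theta$, where
$0<\theta<1$, are disjoint and each has simply connected complement.

Let $\widehat S\to S$ be the covering with group $F$ defined by $\rho$. Let
$E$ be the space of smooth $F$ equivariant maps $\widehat S\to \Hyp^2$. We
regard its elements also as maps $S\to Y$. Realize $\Hyp^2$ as a sheet of a
hyperboloid. One can then form convex combinations of elements of $E$ by
taking the convex combination in $\R^3$ and projecting radially to the
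hyperboloid. The result depends continuously, in the $C^\infty$ topology, on
the coefficients.

Call $\theta$ {\it regular} for $f\in E$ if $f$ is transverse to
$\alpha_\theta$ and $f(P)$ misses $\alpha_\theta$. By Sard's theorem, each
$f$ has a regular $\theta$. In this case $f^{-1}(\alpha_\theta)$ is a closed
1-manifold in $\Sigma$. Discard the components that bound a disk or a once
punctured disk, and identify isotopic components. Denote the resulting
multicurve by $\mu(f,\theta)$. It has the following properties.
\begin{enumerate}
\item[(a)] It lies in $\U$. Indeed, each component of
$S-f^{-1}(\alpha_\theta)$ maps to the simply connected set
$Y-\alpha_\theta$. Discarding components only attaches disks to some of these
regions, and identifying parallel components only removes annuli. In
particular, $\U$ is non-empty.
\item[(b)] If $f'$ is close enough to $f$, then $\theta$ is regular for $f'$
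and $\mu(f',\theta)=\mu(f,\theta)$.
\item[(c)] If $\theta_1,\dots,\theta_m$ are regular for $f$, then the union
of the $\mu(f,\theta_i)$ is a multicurve, since distinct level sets are
disjoint.
\end{enumerate}

Fix a complete hyperbolic metric of finite area on $\Sigma$. Represent curves
by geodesics. By the collar lemma, we can choose a closed collar about each
so that disjoint geodesics have disjoint collars. Say that $f\in E$ is
{\it adapted} to a multicurve $\sigma$ if it is locally constant outside the
collars of $\sigma$, and if on each of these collars it depends only on the
signed distance to the geodesic. A map is not transverse to $\alpha_\theta$
at a point of $f^{-1}(\alpha_\theta)$ where its derivative vanishes. So we
have a fourth property.
\begin{enumerate}
\item[(d)] If $f$ is adapted to $\sigma$ and $\theta$ is regular for $f$,
then $\mu(f,\theta)\subseteq\sigma$.
\end{enumerate}

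For each $\sigma\in\U$ there is a map $f_\sigma\in E$ adapted to $\sigma$. To
see this, note that the covering $\widehat S\to S$ is trivial over each
collar of $\sigma$ and over each component of the complement of the collars.
Map the lifts of the complementary components equivariantly to points, and
extend equivariantly over the lifts of the collars by smooth paths that are
constant near their ends.

Now let $A$ be a finite subposet of $\U$. We have to show that the inclusion
$i:|A|\to|\U|$ is null homotopic. Let $CA$ be the cone on $|A|$. Send each
vertex $\sigma$ of $|A|$ to $f_\sigma$ and the cone point to any element of
$E$. Extend by convex combinations to a continuous map $a\mapsto f_a$ from
$CA$ to $E$. If $a$ lies in a simplex $\sigma_0\subset\dots\subset\sigma_p$
of $|A|$, then $f_a$ is adapted to $\sigma_p$.

By (b) and compactness, there are a finite open cover $\{O_j\}$ of $CA$,
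numbers $\theta_j$, and multicurves $\mu_j$ with the following property: for
all $a\in O_j$, the number $\theta_j$ is regular for $f_a$ and
$\mu(f_a,\theta_j)=\mu_j$. By (a) and (c),
$$
J\mapsto \bigcup_{j\in J}\mu_j
$$
is an order preserving map from the poset of simplices of the nerve of this
cover to $\U$. Composing its realization with the map from $CA$ to the nerve
given by a partition of unity, we obtain a map $\phi:CA\to|\U|$.

By (d), $\phi$ takes the simplex $\sigma_0\subset\dots\subset\sigma_p$ of
$|A|$ into $|\U_{\le\sigma_p}|$. So does $i$. These subcomplexes are cones,
and the one assigned to a face of a simplex is contained in the one assigned
to the simplex. A homotopy from $i$ to the restriction of $\phi$ can
therefore be constructed one skeleton at a time. Since $\phi$ extends over
the cone, $i$ is null homotopic.
\end{proof}

Although we shall not need it, we record the following consequence. When
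$F=\Z$, it gives a contractible full subcomplex of the curve complex which is
invariant under $T_g$.

\begin{corollary}
The full subcomplex of $\cC(\Sigma)$ spanned by the curves that lie in the
kernel of $\rho$ is contractible.
\end{corollary}

\begin{proof}
The poset of simplices of this subcomplex contains $\U(\Sigma,\rho)$. We
apply the fiber lemma to the inclusion. Suppose that $\rho$ kills each curve
of $\sigma$. The restriction of $\rho$ to a component $\Sigma_v$ of
$\Sigma-\sigma$ then factors through a homomorphism $\rho_v$ defined on the
fundamental group of the corresponding closed surface. The image of $\rho_v$
is free. The poset of elements of $\U(\Sigma,\rho)$ that contain $\sigma$ is
a product with one factor for each $v$. When $\rho_v$ is non-trivial, the
factor is $\U(\Sigma_v,\rho_v)$. Otherwise it is the poset of all multicurves
of $\Sigma_v$, including the empty one. Each factor is contractible.
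\end{proof}

\section{The Building of a Surface Group}
\label{sec_building}

A multicurve $\sigma$ of $\Sigma$ has a dual graph $G(\sigma)$, with a vertex
for each component of $S-\sigma$ and an edge for each curve. Collapsing $S$
onto this graph gives a surjection
$$
q(\sigma):\pi_1(S)\to\pi_1(G(\sigma)).
$$
By van Kampen's theorem, its kernel is normally generated by the images of
the fundamental groups of the components of $S-\sigma$. So $\sigma$ carries a
free quotient $\rho$ if and only if $\rho$ factors through $q(\sigma)$.

A curve of $\sigma$ separates $S$ exactly when the corresponding edge
separates $G(\sigma)$. Consequently $q(\sigma)$ is non-trivial when $\sigma$
contains a non-separating curve, and we have a map of posets
$$
q:\N(\Sigma)\to\F(S).
$$
It is equivariant with respect to the mapping class group of $\Sigma$.

\begin{proposition}\label{equivalence}
The map $q$ is a homotopy equivalence.
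\end{proposition}

\begin{proof}
The fiber $\{\sigma: q(\sigma)\ge\rho\}$ is $\U(\Sigma,\rho)\cap\N(\Sigma)$.
Let $\sigma'$ be obtained from $\sigma$ by deleting its separating curves.
Then $G(\sigma')$ is obtained from $G(\sigma)$ by collapsing a forest, so
that $q(\sigma')=q(\sigma)$. Therefore $\sigma\mapsto\sigma'$ is an order
preserving retraction of $\U(\Sigma,\rho)$ onto the fiber. It is a
deformation retraction as $\sigma'\subseteq\sigma$. The result follows from
(\ref{contractible}) and the fiber lemma.
\end{proof}

\begin{lemma}\label{dimension}
The dimension of $\F(S)$ is at most $g-1$.
\end{lemma}

\begin{proof}
The rank of a free quotient is the dimension of its image under
(\ref{abelianize}), and so lies between 1 and $g$. A surjection between free
groups of the same finite rank is an isomorphism. So the rank increases
strictly along each chain in $\F(S)$.
\end{proof}

\begin{lemma}\label{connectivity}
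The complex $\N(\Sigma)$ is $(g-2)$-connected.
\end{lemma}

\begin{proof}
We apply the link argument. Call a simplex $\sigma$ of $\N(\Sigma)$ bad if no
edge of $G(\sigma)$ is a loop. If the two sides of a curve lie in different
components of $S-\sigma$, the same is true for each larger multicurve. So the
union of two bad faces of a simplex is bad. The edges of a dual graph that
are not loops, if there are any, form the largest bad face. It follows that
the simplices without bad faces are those of $\cC^0(\Sigma)$.

Suppose that $\sigma$ is bad and consists of $m$ curves. Let
$\Sigma_1,\dots,\Sigma_s$ be the components of its complement, and
$g_1,\dots,g_s$ their genera. Then $s\ge 2$ and
$$
g = g_1+\dots+g_s+m-s+1.
$$
The complex $G_\sigma$ is the join of the $\cC^0(\Sigma_i)$. By
(\ref{harer}), it is $(\sum g_i-2)$-connected. Since
$$
\sum g_i-2 = g-m+s-3\ge (g-1)-\dim\sigma-1,
$$
the pair $(\N(\Sigma),\cC^0(\Sigma))$ is $(g-1)$-connected. The result
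follows from (\ref{harer}).
\end{proof}

Theorem~\ref{building} follows from (\ref{equivalence}), (\ref{dimension})
and (\ref{connectivity}). These also apply when $g=1$. In that case $\F(S)$
is the discrete set of lines in $H^1(S,\Q)$. When $g=0$, it is empty. In all
cases we set $D(S)=\Htilde_{g-1}(\F(S),\Z)$.

\begin{corollary}\label{homology}
The reduced homology of $\N(\Sigma)$ vanishes except in degree $g-1$, where
$q$ identifies it with the free abelian group $D(S)$. \qed
\end{corollary}

It is important in the next section that the answer does not depend on the
number of punctures.

\section{A Resolution of the Steinberg Module}
\label{resolution}

We write $x\ast y$ for the join of two simplicial chains. An apartment
$a_1,b_1,\dots,a_g,b_g$ in $\Sigma$ determines the reduced cycle
\begin{equation}\label{apartment}
(a_1-b_1)\ast\dots\ast(a_g-b_g)
\end{equation}
of $\N(\Sigma)$, and therefore a class in $D(S)$. The definition of
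$q(\sigma)$ involves only the curves in $S$, and not the punctures. So this
class depends only on the image of the apartment in $S$. Each apartment in
$S$ can be moved off $P$. Note also that the class does not involve
orientations of the curves.

\begin{proof}[Proof of Theorem~\ref{koszul}]
Let $A_\dot$ be the augmented simplicial chain complex of $\cC(S)$, graded so
that a multicurve with $m$ curves has degree $m$. By (\ref{harer}), its
homology is concentrated in degree $2g-1$. Filter $A_\dot$ by the number of
separating curves.

Suppose that $\tau$ is a multicurve consisting of $j$ separating curves. Its
dual graph is a tree. So its complement has $j+1$ components
$\Sigma_0,\dots,\Sigma_j$, and their genera sum to $g$. For the same reason,
a curve in $\Sigma_i$ separates $S$ if and only if it separates $\Sigma_i$.
The multicurves whose set of separating curves is $\tau$ are thus the unions
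of $\tau$ with a simplex, possibly empty, of
$$
\N_\tau := \N(\Sigma_0)\ast\dots\ast\N(\Sigma_j).
$$
It follows that the $j$th graded quotient of $A_\dot$ is the sum, over all
such $\tau$, of the tensor product of $\Lambda^j(\Z^\tau)$, placed in degree
$j$, with the augmented chain complex of $\N_\tau$.

By (\ref{homology}) and the K\"unneth theorem, the reduced homology of
$\N_\tau$ vanishes except in degree $g-1$, where it is
$D(S_0)\otimes\dots\otimes D(S_j)$. So the homology of the $j$th graded
quotient is $K_j$, placed in degree $g+j$. The $E^1$ term of the spectral
sequence of the filtration therefore has only one row. Its differential makes
$K_\dot$ into a complex, and
$$
H_j(K_\dot)\cong H_{g+j}(A_\dot)=\Htilde_{g+j-1}(\cC(S)).
$$
This proves the first two assertions.

We prove that apartments generate by induction on $g$, beginning with $g=1$.
In that case $D(S)$ is the group of formal sums of degree zero of lines in
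$\Q^2$. The apartments are the differences of two lines spanned by a basis of
$\Z^2$. These generate, by the euclidean algorithm.

If $g\ge 2$, then $H_0(K_\dot)=0$, so that $K_1\to D_g$ is surjective. On the
summand corresponding to a separating curve, this map is, up to sign, the one
induced by the inclusion
$$
\N(\Sigma_0)\ast\N(\Sigma_1)\hookrightarrow\N(S).
$$
Both $\Sigma_i$ have genus between 1 and $g-1$. By the inductive hypothesis,
(\ref{homology}), and the remarks preceding the proof, the reduced homology
of $\N(\Sigma_i)$ is generated by apartments in $\Sigma_i$. The join of an
apartment in $\Sigma_0$ with one in $\Sigma_1$ is an apartment in $S$.
\end{proof}

\section{The Action of the Torelli Group}
\label{torelli}

Set $H=H_1(S,\Z)$. Identify $H\otimes\Q$ with $H^1(S,\Q)$ by Poincar\'e
duality. The composite of $q$ with (\ref{abelianize}) then takes a multicurve
to the span of the homology classes of its curves.

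A symplectic basis $u_1,v_1,\dots,u_g,v_g$ of $H$ determines a class
$$
[u_1,v_1;\dots;u_g,v_g]\in\St_g.
$$
It is defined by the formula (\ref{apartment}), each simplex being sent to
the subspace that it spans. It depends only on the ordered set of $2g$ lines
spanned by the basis. We need the following presentation. That these classes
generate is due to Gunnells \cite{gunnells}. That the relations suffice is
the main theorem on $\St_g$ of Br\"uck, Patzt and Sroka \cite{bps}.

\begin{theorem}\label{presentation}
The group $\St_g$ has a presentation with one generator for each ordered set
of lines spanned by a symplectic basis of $H$, and the following relations,
in which the omitted entries are the same in all terms.
\begin{enumerate}
\item[(i)] A generator changes sign when two of the pairs are interchanged,
and when the two lines of one pair are interchanged.
\item[(ii)] $[u_1,v_1;\dots]=[u_1,u_1+v_1;\dots]+[u_1+v_1,v_1;\dots]$.
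\item[(iii)] $[u_1,v_1;u_2,v_2;\dots]$ equals
$$
[u_1,v_1-v_2;u_1+u_2,v_2;\dots]+[u_1+u_2,v_1;u_2,v_2-v_1;\dots]. \qed
$$
\end{enumerate}
\end{theorem}

Since $\Gamma_g\to Sp_g(\Z)$ is surjective, each symplectic basis of $H$ is
represented by an apartment with oriented curves. Any two such apartments
differ by a mapping class which respects the order and the orientations of
the curves. If they represent the same basis, this mapping class lies in
$T_g$. So a symplectic basis determines an element
$$
\langle u_1,v_1;\dots;u_g,v_g\rangle\in H_0(T_g,D_g).
$$
It depends only on the lines spanned by the basis, since (\ref{apartment})
does not involve orientations. Its image in $\St_g$ is
$[u_1,v_1;\dots;u_g,v_g]$.

\begin{lemma}\label{relations}
The elements $\langle u_1,v_1;\dots;u_g,v_g\rangle$ satisfy the relations in
(\ref{presentation}).
\end{lemma}

\begin{proof}
The construction is $Sp_g(\Z)$ equivariant, so it suffices to verify each
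relation for one symplectic basis. Relation (i) is clear from
(\ref{apartment}).

For (ii), take an apartment $a_1,\dots,b_g$. A regular neighbourhood of
$a_1\cup b_1$ is a one-holed torus. It contains a curve $c$ of class
$[a_1]+[b_1]$ which meets each of $a_1$ and $b_1$ once. Join the identity
$$
a_1-b_1=(a_1-c)+(c-b_1)
$$
with $(a_2-b_2)\ast\dots\ast(a_g-b_g)$.

For (iii), first suppose that $g=2$. Write $S$ as a double cover of the
sphere branched at the vertices of a hexagon. Let $c_1,\dots,c_6$ be the
preimages of its sides, in cyclic order. Consecutive curves meet
transversally in one point, and the others are disjoint. In particular, all
six are non-separating and no two are isotopic.

Orient $c_1,c_2,c_5,c_4$ so that their classes $u_1,v_1,u_2,v_2$ form a
symplectic basis. The intersection numbers of $c_3$ with these curves show
that its class is $\pm u_1\pm u_2$. After reversing both $c_5$ and $c_4$ if
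necessary, we may assume that it is $\pm(u_1+u_2)$. Similarly, the class of
$c_6$ is $\pm v_1\pm v_2$. Since $c_6$ misses $c_3$, it is $\pm(v_1-v_2)$.
The three terms of (iii) are therefore represented by the apartments
\begin{align*}
z_0&=(c_1-c_2)\ast(c_5-c_4),\\
z_1&=(c_1-c_6)\ast(c_3-c_4),\\
z_2&=(c_3-c_2)\ast(c_5-c_6).
\end{align*}
Write $c_{ij}$ for the oriented edge $c_i\ast c_j$. Expanding, we find that
\begin{align*}
z_1+z_2-z_0&=(c_{13}+c_{35}-c_{15})+(c_{26}+c_{64}-c_{24})\\
&=\partial\,(c_1\ast c_3\ast c_5+c_2\ast c_6\ast c_4).
\end{align*}
Both triangles are simplices of $\N(S)$, so $z_0=z_1+z_2$ in $D_2$. Neither
of them lies in $\cC^0(S)$, which is the reason for working with the larger
complex. (Cf.\ the genus 2 sphere in \cite{broaddus}.)

When $g>2$, attach $g-2$ handles inside a disk that misses all the $c_i$.
Join the identity above with the cycle (\ref{apartment}) of the new handles.
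\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $T_g$ acts trivially on $\B_g$, the map (\ref{abelianize}) induces a
homomorphism $\alpha:H_0(T_g,D_g)\to\St_g$. By (\ref{presentation}) and
(\ref{relations}), there is a homomorphism
$$
\beta:\St_g\to H_0(T_g,D_g),\qquad
[u_1,\dots,v_g]\mapsto\langle u_1,\dots,v_g\rangle.
$$
The composite $\alpha\beta$ is the identity. By Theorem~\ref{koszul}, $D_g$
is generated by apartments, so that $\beta$ is surjective. Thus $\alpha$ and
$\beta$ are mutually inverse.
\end{proof}

\section{Applications}
\label{applications}

\subsection{The boundary of Torelli space}

Harvey \cite{harvey} completed the Teichm\"uller space of $\Sigma$ to a
contractible manifold with corners $W(\Sigma)$, on which the mapping class
group acts properly with compact quotient. It has a closed face of
codimension one for each curve. The intersection of a set of these faces is
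contractible when the curves form a multicurve, and is empty otherwise.

Denote the union of the faces corresponding to non-separating curves by
$\partial_0W(\Sigma)$. By the nerve theorem, it is homotopy equivalent to
$\N(\Sigma)$, compatibly with the action of the mapping class group. The
space $T_g\backslash W(S)$ is a classifying space of $T_g$ whose interior is
Torelli space. Set
$$
B_g = T_g\backslash\partial_0W(S).
$$
This is the part of the boundary along which the jacobian degenerates.

\begin{theorem}\label{boundary}
Suppose that $g\ge 2$. For each $k$ there is an exact sequence of $Sp_g(\Z)$
modules
$$
0\to H_{k-g+1}(T_g,D_g)\to H_k(B_g,\Z)\to H_k(T_g,\Z)\to 0.
$$
In particular, $H_k(B_g,\Z)\cong H_k(T_g,\Z)$ when $k\le g-2$, and there is
an exact sequence
$$
0\to\St_g\to H_{g-1}(B_g,\Z)\to H_{g-1}(T_g,\Z)\to 0.
$$
\end{theorem}

\begin{proof}
Since $T_g$ is torsion free, it acts freely on $W(S)$. By
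(\ref{equivalence}), the homology of $B_g$ is the $T_g$ equivariant homology
of $\F_g$. By Theorem~\ref{building}, this fits into a long exact sequence
$$
\dots\to H_{k-g+1}(T_g,D_g)\to H_k^{T_g}(\F_g)\to H_k(T_g)\to\cdots.
$$
A free quotient of rank one factors through $H$, and is therefore fixed by
$T_g$. So the right hand map is surjective for all $k$, and the sequence
breaks into short exact sequences. The last assertion follows from
Theorem~\ref{main}.
\end{proof}

Combining this with \cite{gaifullin:stable}, we see that $g-1$ is the least
degree in which the homology of $B_g$ is not finitely generated.

\subsection{Curves of compact type}

We now prove Theorem~\ref{compact_type}. Set $X=\M_g^c[l]$, and denote the
level $l$ subgroup of $\Gamma_g$ by $\Gamma$. The representation $V$ defines
a local system on $X$ by way of the period map.

The variety $X$ is stratified by topological type. The strata $X_\tau$
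correspond to the $\Gamma$ orbits of multicurves $\tau$, possibly empty, all
of whose curves separate. The stratum $X_\tau$ is a complex submanifold of
codimension $|\tau|$. Denote its inclusion by $j_\tau$.

\begin{lemma}\label{strata}
For each $\tau$, the group $H^k_c(X,Rj_{\tau\ast}V)$ vanishes when $k<g$.
When $\tau$ is empty,
$$
H^g_c(X,Rj_{\tau\ast}V)\cong\Hom_\Gamma(D_g,V).
$$
\end{lemma}

\begin{proof}
Let $W_\tau$ be the product of the $W(\Sigma_i)$, where the $\Sigma_i$ are
the components of $S-\tau$. Let $\partial_0W_\tau$ be the union of its faces
that correspond to non-separating curves. Let $G$ be the stabilizer of $\tau$
in $\Gamma$ modulo the Dehn twists about the curves of $\tau$. These twists
lie in $T_g$, so $G$ acts on $V$.

The quotient $G\backslash W_\tau$ is compact and has interior $X_\tau$. The
inclusion $j_\tau$ extends to a continuous map from it to the Deligne-Mumford
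compactification of $\M_g[l]$, under which a face goes to the locus where the
corresponding curve has been pinched (see \cite{looijenga}). The preimage $Z$
of $X$ is therefore the complement of $G\backslash\partial_0W_\tau$, and
$Z\to X$ is proper. Since $X_\tau$ is the interior of $Z$, the derived direct
image of $V$ under $X_\tau\to Z$ is again $V$. Consequently
$$
H^\dot_c(X,Rj_{\tau\ast}V)\cong H^\dot_c(Z,V)\cong
H^\dot_G(W_\tau,\partial_0W_\tau;V).
$$

The space $W_\tau$ is contractible, and $\partial_0W_\tau$ is homotopy
equivalent to the complex $\N_\tau$ of Section~\ref{resolution}. So the
homology of this pair is concentrated in degree $g$, where it is the free
abelian group $\Htilde_{g-1}(\N_\tau)$. It follows that the equivariant
cohomology vanishes in degrees $<g$, and that in degree $g$ it is
$\Hom_G(\Htilde_{g-1}(\N_\tau),V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact_type}]
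In the derived category of sheaves on $X$, the local system $V$ has a finite
filtration whose graded quotients are the complexes
$$
Rj_{\tau\ast}j_\tau^!V\cong Rj_{\tau\ast}V[-2|\tau|].
$$
By (\ref{strata}), those with $\tau$ non-empty have no compactly supported
cohomology in degrees $<g+2$. So $H^k_c(X,V)$ vanishes when $k<g$, and
$$
H^g_c(X,V)\cong\Hom_\Gamma(D_g,V).
$$
Apply this to the dual of $V$, and use Poincar\'e duality on the manifold
$X$, which has real dimension $6g-6$. We find that $H^k(X,V)$ vanishes when
$k>5g-6$, and that
$$
H^{5g-6}(X,V)\cong H_0(\Gamma,D_g\otimes V).
$$
The group $\Gamma$ is an extension of $Sp_g(\Z)[l]$ by $T_g$, and $T_g$ acts
trivially on $V$. By Theorem~\ref{main}, the right hand side is
$$
H_0(Sp_g(\Z)[l],\St_g\otimes V).
$$
Borel and Serre \cite{borel-serre} proved that $Sp_g(\Z)[l]$ is a duality
group of dimension $g^2$ with dualizing module $\St_g$. So this group is
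$H^{g^2}(Sp_g(\Z)[l],V)$.
\end{proof}

\subsection{A question}

Theorem~\ref{main} transfers generators from $D_g$ to $\St_g$, but it does
not transfer the higher exactness in Theorem~\ref{koszul}, as taking
coinvariants is only right exact. The first of the higher derived functors
involved are also the unknown terms in (\ref{boundary}).

\begin{question}
What are the $Sp_g(\Z)$ modules $H_j(T_g,D_g)$ when $0<j<g-1$?
\end{question}

\end{document}
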